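\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{THEOREM}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Short Proofs for Disordered Condensates]{Short Proofs for Disordered
Bose-Einstein Condensates in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Seiringer, Yngvason and Zagrebnov on
the Lieb-Liniger gas among Poisson distributed point scatterers.
Bose-Einstein condensation is obtained by applying the fundamental theorem of
calculus between each particle and its $k$-th neighbor. This also improves
the error from $N^{-1/3}$ to $N^{-1/2}$. The almost sure convergence of the
Gross-Pitaevskii energy is obtained by regarding both the randomness and the
finite strength of the scatterers as small changes of length, which are
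removed by scaling. One argument covers the localized and the delocalized
regimes, under a weaker condition on the interaction than before.
\end{abstract}

\maketitle

\section{Introduction}

Disorder tends to localize a Bose gas and repulsion tends to spread it out,
and there are few models in which this competition is understood rigorously.
One of them is the Lieb-Liniger gas \cite{LL} on the unit interval with
Poisson distributed point scatterers, analyzed by Seiringer, Yngvason and
Zagrebnov in \cite{SYZ} (see also \cite{SYZ2}). Later work on this and
related models includes \cite{BW,KMSY,KPS,BKPS}.

There are two main results in \cite{SYZ}. The first is complete Bose-Einstein
condensation (BEC) into the minimizer of the Gross-Pitaevskii (GP)
functional, together with an energy estimate that is uniform in the external
potential. The second says that the GP energy is almost surely asymptotic to
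a deterministic function when the coupling $\gamma$, the density $\nu$ of the
scatterers and their strength $\sigma$ become large. In this paper we give
simpler proofs of both. Theorems 2.1, 2.2 and 3.1 below imply the theorems
with the same numbers in \cite{SYZ}, and each is somewhat stronger. No result
of \cite{SYZ} is used.

Section 2 treats the many-body problem and Section 3 the GP energy. Apart
from the definitions, the two sections can be read independently.

The closest earlier work is \cite{SYZ} itself, together with the adaptation
of its method to the thermodynamic limit in \cite{KPS}, and we compare the
arguments briefly. To prove BEC, these papers spend part of the kinetic
energy to replace the delta function by a smeared potential, by means of an
operator inequality from \cite{BSY}. They then use that this potential is of
positive type, undo the smearing, and optimize over two parameters. We
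instead average over intervals that contain a \emph{fixed number of
particles}. Since this number does not fluctuate, all that remains is to
complete a square. No operator inequality or positive definite kernel is
needed.

For the GP energy, \cite{SYZ} studies a nonlinear problem with Robin boundary
conditions, determines the optimal occupation of each interval, computes two
moments of the resulting mass and energy, and treats short intervals
separately. We need only a Dirichlet problem, and no occupation numbers. A
scatterer of finite strength is accounted for by making the adjacent
intervals longer (Lemma~\ref{lem:ramp}), and the random lengths follow the
exponential law up to a dilation (Lemma~\ref{lem:gaps}). The second lemma
also yields almost sure convergence directly, whereas a computation of two
moments by itself gives convergence in mean square.

Several ideas are borrowed. The deduction of BEC from an energy bound and a
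spectral gap, the cutting at the scatterers, the use of a chemical potential,
and the elementary bounds \eqref{pbounds} come from \cite{SYZ}. Lower bounds
in terms of distances to neighboring particles go back to Dyson
\cite{Dyson,LY}, and estimating a density by the distance to the $k$-th
neighbor is classical in statistics \cite{LQ}. That a point interaction acts
like an additional length is the familiar notion of a one-dimensional
scattering length; see \cite{ARS} for a recent lower bound of this kind.
Lemma~\ref{lem:gaps} is an elementary relative of the ratio bounds for
empirical distribution functions in \cite{Wellner}, and the empirical
distribution of the lengths is also used in \cite{KPS}.

\section{The Many-Body Problem and BEC}

Let $\gamma\geq0$, and let $V$ be a nonnegative potential consisting of delta
functions and a locally integrable part. We consider $N$ bosons in $[0,1]$,
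with Dirichlet boundary conditions and Hamiltonian
\begin{equation}
H=\sum_{i=1}^N\left(-\partial_i^2+V(z_i)\right)
+\frac\gamma N\sum_{i<j}\delta(z_i-z_j),
\end{equation}
understood as a quadratic form. Its ground state is $\Psi_0$, with energy
$E_0^{\rm QM}$. The GP functional is
\begin{equation}\label{gp}
\mathcal E^{\rm GP}[\psi]=\int_0^1\left(|\psi'|^2+V|\psi|^2
+\frac\gamma2|\psi|^4\right)dz,\qquad \psi\in H_0^1([0,1]).
\end{equation}
Let $e_0$ be its minimum for $\|\psi\|_2=1$ and $\psi_0\geq0$ the minimizer.
The Poincar\'e and Schwarz inequalities give $e_0\geq\pi^2+\gamma/2$. By the
Euler-Lagrange equation, $\psi_0$ is an eigenfunction of
\begin{equation}\label{h}
h=-\partial_z^2+V+\gamma\psi_0^2-\frac\gamma2\int\psi_0^4
\end{equation}
with eigenvalue $e_0$. Being nonnegative, it is the ground state of $h$. We
write $e_1>e_0$ for the next eigenvalue, and $N_0$ for the expected number of
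particles that occupy $\psi_0$ in the state $\Psi_0$.

\begin{Theorem}[Energy bounds]\label{thm:energy}
For all $N$, $\gamma$ and $V$ as above,
\begin{equation}
e_0\geq\frac{E_0^{\rm QM}}N\geq
e_0\left(1-9N^{-1/2}\min\{\gamma^{1/2},\gamma\}\right).
\end{equation}
\end{Theorem}

\begin{Theorem}[BEC]\label{thm:bec}
For all $N$, $\gamma$ and $V$ as above,
\begin{equation}
1-\frac{N_0}N\leq 9\,\frac{e_0}{e_1-e_0}\,N^{-1/2}\min\{\gamma^{1/2},\gamma\}.
\end{equation}
\end{Theorem}

The statements in \cite{SYZ} have $({\rm const.})N^{-1/3}$ in place of
$9N^{-1/2}$.

\subsection{Proof of Theorems \ref{thm:energy} and \ref{thm:bec}}

Both theorems follow from a bound on the contact interaction in an arbitrary
state.

\begin{Lemma}\label{lem:contact}
Let $\Psi\in H_0^1([0,1]^N)$ be symmetric and normalized, and denote
expectation values in $\Psi$ by $\langle\,\cdot\,\rangle$. Let $\rho$ be real
and absolutely continuous, with $\rho(0)=\rho(1)=0$. Then, for every integer
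$k\geq1$,
\begin{multline}\label{contact}
\frac1{N^2}\sum_{i\neq j}\langle\delta(z_i-z_j)\rangle
\geq2\langle\rho(z_1)\rangle-\frac{k+1}k\int\rho^2\\
-\frac{2(k+1)}N\|\rho'\|_1-\frac{2k}N\|\partial_1\Psi\|_2 .
\end{multline}
\end{Lemma}

\begin{proof}
By density we may take $\Psi$ smooth. We extend $\Psi$ and $\rho$ by zero.
For an absolutely continuous function $w$ of compact support and an interval
$I=(a,b)$, the fundamental theorem of calculus gives
\begin{equation}\label{ftc}
\left|w(a)-\frac1{|I|}\int_Iw\right|\leq\int_I|w'| .
\end{equation}
Here $b=\infty$ is allowed, with $1/|I|=0$.

For a configuration of distinct points $z_1,\dots,z_N$, let $I_j$ be the open
interval from $z_j$ to the $(k+1)$-th particle to its right. For $i\neq j$,
let $J_{ij}$ be the open interval from $z_j$ to the $k$-th particle to its
right when particle $i$ is ignored. If there is no such particle, the
interval extends to $+\infty$. Thus $J_{ij}$ does not depend on $z_i$. Every
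real number lies in at most $k+1$ of the $I_j$ and, for fixed $i$, in at most
$k$ of the $J_{ij}$.

Fix $i$ and the coordinates other than $z_i$, and apply \eqref{ftc} to
$w(z_i)=|\Psi|^2$ on each $J_{ij}$. Summing over $j$ and integrating over the
other coordinates, we obtain
\begin{equation*}
\sum_{j:\,j\neq i}\langle\delta(z_i-z_j)\rangle
\geq\sum_{j:\,j\neq i}\left\langle\frac{\one[z_i\in J_{ij}]}{|J_{ij}|}\right\rangle
-k\int\left|\partial_i|\Psi|^2\right| .
\end{equation*}
The last integral is at most $2\|\partial_1\Psi\|_2$. If $I_j$ is bounded, it
contains exactly $k$ particles $z_i$, and $J_{ij}=I_j$ for each of them.
Summation over $i$ therefore yields
\begin{equation}\label{step1}
\sum_{i\neq j}\langle\delta(z_i-z_j)\rangle
\geq\sum_j\left\langle\frac k{|I_j|}\right\rangle-2kN\|\partial_1\Psi\|_2 .
\end{equation}

Next, expanding $\int_{I_j}(k/|I_j|-N\rho)^2\geq0$ gives
\begin{equation*}
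\frac k{|I_j|}\geq\frac{2N}{|I_j|}\int_{I_j}\rho-\frac{N^2}k\int_{I_j}\rho^2 ,
\end{equation*}
which holds trivially for unbounded $I_j$ as well. We apply \eqref{ftc} to
$\rho$ on $I_j$ and sum over $j$, with the result
\begin{equation}\label{step2}
\sum_j\frac k{|I_j|}\geq2N\sum_j\rho(z_j)-2N(k+1)\|\rho'\|_1
-N^2\,\frac{k+1}k\int\rho^2 .
\end{equation}
Inserting \eqref{step2} into \eqref{step1} proves \eqref{contact}.
\end{proof}

The trial state $\psi_0^{\otimes N}$ shows that $E_0^{\rm QM}\leq Ne_0$. For
the lower bound we take $\Psi=\Psi_0$ and $\rho=\psi_0^2$ in the lemma. All
potentials are nonnegative, so
\begin{equation*}
\|\partial_1\Psi_0\|_2\leq e_0^{1/2},\qquad
\int\rho^2\leq\|\rho\|_\infty\leq\tfrac12\|\rho'\|_1\leq\|\psi_0'\|_2\leq e_0^{1/2}.
\end{equation*}
Multiply \eqref{contact} by $\gamma/2$ and add
$\langle-\partial_1^2+V(z_1)\rangle$. With $h^{(1)}$ denoting $h$ acting on
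$z_1$, this gives
\begin{equation}\label{Delta}
\frac{E_0^{\rm QM}}N\geq\langle h^{(1)}\rangle-\Delta,\qquad
\Delta:=\frac\gamma{2k}\int\rho^2+\frac{5k\gamma}N\,e_0^{1/2}.
\end{equation}
For $k=\lfloor N^{1/2}\rfloor\geq N^{1/2}/2$ we find, using
$e_0\geq\pi^2+\gamma/2$,
\begin{equation*}
\Delta\leq6\gamma e_0^{1/2}N^{-1/2}\leq9e_0N^{-1/2}\min\{\gamma^{1/2},\gamma\}.
\end{equation*}
Since $h\geq e_1$ on the orthogonal complement of $\psi_0$, we arrive at
\begin{equation*}
e_0\geq\frac{E_0^{\rm QM}}N\geq e_0+(e_1-e_0)\left(1-\frac{N_0}N\right)-\Delta ,
\end{equation*}
and both theorems follow. \qed

\subsection{Remark}

For $0<\gamma\leq N^2$ one can instead choose
$k=\lfloor(N^2/\gamma)^{1/4}\rfloor$ in \eqref{Delta} and use
$\frac\gamma2\int\rho^2\leq e_0$. This gives
$\Delta\leq10\,e_0(\gamma/N^2)^{1/4}$. Hence $E_0^{\rm QM}/(Ne_0)\to1$,
uniformly in $V$, whenever $\gamma\ll N^2$.

\section{The Gross-Pitaevskii Theory}

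Let $0<x_1<x_2<\cdots$ be the positive points of a Poisson process of density
one, depending on the sample $\omega$, and put $x_0=0$. The gaps
$t_j=x_j-x_{j-1}$ are independent, with law $e^{-t}dt$. For
$\gamma,\sigma,\nu>0$ we denote by $e_\omega(\gamma,\sigma,\nu)$ the minimum
of \eqref{gp} over normalized $\psi$ when
\begin{equation}
V(z)=\sigma\sum_j\delta(z-x_j/\nu).
\end{equation}
We shall measure lengths in units of $1/\nu$. The two couplings then become
\begin{equation}
\kappa:=\gamma/\nu^2,\qquad s:=\sigma/\nu .
\end{equation}
All functions in this section are real.

\subsection{An Auxiliary Problem}

For $\mu>0$ and $t>0$ define
\begin{equation}\label{p}
p_\mu(t):=\sup_{u\in H_0^1([0,t])}\int_0^t\left(\mu u^2-u'^2-\tfrac12u^4\right)dx ,
\end{equation}
and let $p_\mu(0)=0$. Extension by zero shows that $p_\mu(t)$ is
nondecreasing in $t$. The substitution $u(x)\to\theta^{-1}u(x/\theta)$ shows
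that
\begin{equation}\label{scaling}
p_\mu(\theta t)=\theta^{-3}p_{\theta^2\mu}(t)\qquad\text{for }\theta>0 .
\end{equation}
Moreover,
\begin{equation}\label{pbounds}
\frac t3\left[\mu-\frac{\pi^2}{t^2}\right]_+^2\leq p_\mu(t)
\leq\frac t2\left[\mu-\frac{\pi^2}{t^2}\right]_+^2 .
\end{equation}
The lower bound comes from the best multiple of $\sin(\pi x/t)$. For the
upper bound put $n=\int u^2$. By the Poincar\'e and Schwarz inequalities the
integral in \eqref{p} is at most $(\mu-\pi^2/t^2)n-n^2/(2t)$, and we maximize
over $n\geq0$. In particular, $0\leq p_\mu(t)\leq\mu^2t/2$ for all $t$, and
\begin{equation}\label{psimple}
p_\mu(t)=0\ \text{ if }t\leq\frac\pi{\sqrt\mu},\qquad
p_\mu(t)\geq\frac{\mu^2t}6\ \text{ if }t\geq\frac{2\pi}{\sqrt\mu}.
\end{equation}

The next lemma is all we need to know about scatterers of finite strength.

\begin{Lemma}\label{lem:ramp}
For every $u\in H^1([0,t])$,
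\begin{equation}\label{ramp}
\int_0^t\left(\mu u^2-u'^2-\tfrac12u^4\right)dx
-\frac s2\left(u(0)^2+u(t)^2\right)\leq p_\mu(t+4/s).
\end{equation}
\end{Lemma}

\begin{proof}
The expression $\mu u^2-\frac12u^4$ is maximal at $u^2=\mu$, so replacing $u$
by $\min\{|u|,\sqrt\mu\}$ does not decrease the left side. Having done so,
continue $u$ linearly to zero over a distance $2/s$ at each end. The kinetic
energy of the two added pieces is exactly $\frac s2(u(0)^2+u(t)^2)$, and
$\mu u^2-\frac12u^4\geq0$ on them. Using the extended function in \eqref{p}
gives \eqref{ramp}.
\end{proof}

\subsubsection{The Average Energy}

Averaging over the exponential law, we define
\begin{equation}\label{E}
P(\mu):=\int_0^\infty p_\mu(t)e^{-t}dt,\qquad
E(\kappa):=\sup_{\mu>0}\left\{\mu-\frac{P(\mu)}\kappa\right\},
\end{equation}
and $e_0(\gamma,\nu):=\nu^2E(\gamma/\nu^2)$. By \eqref{scaling},
\begin{equation*}
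e_0(\gamma,\nu)=\sup_{\mu>0}\left\{\mu-\nu\int_0^\infty
\frac{p_{\mu\ell^2}(1)}{\gamma\ell^3}\,\nu e^{-\nu\ell}d\ell\right\}.
\end{equation*}
This is the definition of the deterministic energy in \cite{SYZ}, where
$-p_\mu(1)$ is called $g(\mu,\infty)$. The relation
$e_0(\gamma,\nu)=\gamma\,e_0(1,\nu/\sqrt\gamma)$ is immediate.

To describe the size of $e_0(\gamma,\nu)$, let $f(x)=1$ for $x\leq1$ and
$f(x)=x/(1+\ln x)^2$ for $x\geq1$, and put
\begin{equation}
M:=\kappa f(1/\kappa)=
\begin{cases}\kappa&\text{if }\kappa\geq1,\\
(1+\ln\kappa^{-1})^{-2}&\text{if }\kappa\leq1.\end{cases}
\end{equation}

\begin{Lemma}\label{lem:size}
The supremum in \eqref{E} may be restricted to $\mu\leq160M$, and
$M/4\leq E(\kappa)\leq160M$.
\end{Lemma}

\begin{proof}
The integral $\int_a^\infty te^{-t}dt=(1+a)e^{-a}$ lies between $e^{-a}$ and
$2e^{-a/2}$. Hence \eqref{psimple} and $p_\mu(t)\leq\mu^2t/2$ imply
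\begin{equation*}
\tfrac16\,\mu\,e^{-2\pi/\sqrt\mu}\leq P(\mu)/\mu\leq\mu\,e^{-1/\sqrt\mu}.
\end{equation*}
With $y=M^{-1/2}$ we conclude that
\begin{align*}
P(\mu)/\mu&\leq\tfrac12Me^{-y}\leq\kappa/2&&\text{for }\mu=M/2,\\
P(\mu)/\mu&\geq26Me^{-y/2}\geq\kappa&&\text{for }\mu\geq160M .
\end{align*}
The last step in each line is clear if $\kappa\geq1$. If $\kappa\leq1$ it
follows from $\kappa=e^{1-y}$ and $\frac18e^{-y/2}\leq y^{-2}=M\leq1$. Thus
the expression in braces in \eqref{E} is at least $M/4$ at $\mu=M/2$, and
nonpositive for $\mu\geq160M$. It never exceeds $\mu$.
\end{proof}

\subsection{The Gross-Pitaevskii Energy}

\begin{Theorem}[Convergence of the energy]\label{thm:gp}
For almost every $\omega$ the following holds. Along every sequence of
parameters with $\nu\to\infty$,
\begin{equation}\label{hyp}
\liminf\frac{\ln\gamma}{\ln\nu}\geq1\qquad\text{and}\qquad
\sigma\gg\frac\nu{1+\ln(1+\nu^2/\gamma)},
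\end{equation}
we have
\begin{equation}
\lim\frac{e_\omega(\gamma,\sigma,\nu)}{e_0(\gamma,\nu)}=1 .
\end{equation}
The deterministic function $e_0(\gamma,\nu)=\gamma\,e_0(1,\nu/\sqrt\gamma)$
lies between $\frac14\gamma f(\nu^2/\gamma)$ and $160\,\gamma f(\nu^2/\gamma)$.
\end{Theorem}

Here $a\gg b$ means $a/b\to\infty$. The condition on $\sigma$ is that of
\cite{SYZ}. The condition on $\gamma$ is weaker than the assumption
$\gamma\gg\nu/(\ln\nu)^2$ made there. The last sentence of the theorem is
contained in Lemma~\ref{lem:size}.

\subsection{Proof of Theorem \ref{thm:gp}}

\subsubsection{Preliminaries}

Let $m$ be the number of points $x_j$ in $(0,\nu)$. For
$u\in H_0^1([0,\nu])$ put
\begin{equation*}
F[u]:=\int_0^\nu\left(u'^2+\tfrac12u^4\right)dx+s\sum_{j=1}^mu(x_j)^2 .
\end{equation*}
The substitution $u(x)=\sqrt\kappa\,\psi(x/\nu)$ gives
\begin{equation*}
E_\omega:=\frac{e_\omega(\gamma,\sigma,\nu)}{\nu^2}
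=\frac1{\kappa\nu}\min\left\{F[u]:\|u\|_2^2=\kappa\nu\right\},
\end{equation*}
and we have to show that $E_\omega/E(\kappa)\to1$. Let $u_0\geq0$ be the
minimizer. The random counterpart of $P$ is
\begin{equation*}
P_\omega(\mu):=\frac1\nu\sup_{u\in H_0^1([0,\nu])}\left(\mu\|u\|_2^2-F[u]\right).
\end{equation*}
The choice $u=u_0$ shows that
\begin{equation}\label{weak}
E_\omega\geq\mu-P_\omega(\mu)/\kappa\qquad\text{for all }\mu>0 .
\end{equation}

Equality holds at the chemical potential
$\mu_0:=E_\omega+(2\kappa\nu)^{-1}\int u_0^4$. Indeed, the GP minimizer is
the ground state of \eqref{h}, which in the present units means that
$-\partial_x^2+s\sum_j\delta(x-x_j)+u_0^2\geq\mu_0$. Therefore, for every
$u$,
\begin{equation*}
\mu_0\|u\|_2^2-F[u]\leq\int\left(u_0^2u^2-\tfrac12u^4\right)
\leq\tfrac12\int u_0^4=\kappa\nu(\mu_0-E_\omega).
\end{equation*}
Since also $\frac12\int u_0^4\leq F[u_0]$, we have shown that
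\begin{equation}\label{strong}
E_\omega=\mu_0-P_\omega(\mu_0)/\kappa,\qquad0<\mu_0\leq2E_\omega .
\end{equation}

Finally, for all $\mu>0$,
\begin{equation}\label{bracket}
\frac1\nu\sum_{j=1}^mp_\mu(t_j)\leq P_\omega(\mu)
\leq\frac1\nu\sum_{j=1}^{m+1}p_\mu(t_j+4/s).
\end{equation}
For the first inequality, use functions that vanish at $x_1,\dots,x_m$ and on
$[x_m,\nu]$. For the second, cut $[0,\nu]$ at these points, assign half of
each term $su(x_j)^2$ to either side, and apply Lemma~\ref{lem:ramp} to each
piece. The last piece has length at most $t_{m+1}$.

\subsubsection{Poisson Distribution}

Probability enters only through the following lemma.

\begin{Lemma}\label{lem:gaps}
Fix $\theta>1$ and put $R=\theta^{1/2}\ln\nu$. Almost surely there is a
$\nu_0$ such that, for all $\nu\geq\nu_0$ and all nondecreasing functions
$q:[0,\infty)\to[0,\infty)$,
\begin{align}
\frac1\nu\sum_{j=1}^mq(t_j)&\geq\frac1\theta\int_0^Rq(t/\theta)\,e^{-t}dt,
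\label{gaplow}\\
\frac1\nu\sum_{j=1}^{m+1}q(t_j)&\leq\theta\int_0^\infty q(\theta t)\,e^{-t}dt .
\label{gapup}
\end{align}
\end{Lemma}

\begin{proof}
Let $\beta=\theta^{1/3}$ and $K_n(a)=\#\{j\leq n:t_j>a\}$. We claim that
almost surely, for all large $n$,
\begin{align}
\beta^{-1}ne^{-a}\leq K_n(a)&\leq\beta ne^{-a}
&&\text{for }0\leq a\leq\beta^{-1}\ln n,\label{K1}\\
K_n(a)&=0&&\text{for }a\geq\beta\ln n .\label{K2}
\end{align}
Statement \eqref{K2} follows from the Borel-Cantelli lemma, because
$\mathbb P(t_j>\beta\ln j)=j^{-\beta}$ is summable. For \eqref{K1} we use
Chernoff's inequality \cite[Ch.~4]{MU}: a binomial variable $K$ with mean
$\bar K$ satisfies
\begin{equation*}
\mathbb P\left(|K-\bar K|\geq\eta\bar K\right)\leq2e^{-\eta^2\bar K/3}
\qquad\text{for }0<\eta<1 .
\end{equation*}
Apply it to $K_n(a)$ at the $O(\ln n)$ integer multiples $a$ of $\eta$ in
$[0,\beta^{-1}\ln n+1]$. There $\bar K=ne^{-a}\geq e^{-1}n^{1-1/\beta}$, so
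the total probability is summable in $n$. By Borel-Cantelli and the
monotonicity of $K_n$, the ratio $K_n(a)/(ne^{-a})$ eventually lies between
$(1-\eta)e^{-\eta}$ and $(1+\eta)e^\eta$ for all $a\leq\beta^{-1}\ln n$. For
small enough $\eta$ this implies \eqref{K1}.

By the layer cake representation it suffices to prove the lemma for
$q=\one_{(a,\infty)}$ with $a\geq0$, closed half-lines being limits of open
ones. The strong law of large numbers gives $m/\nu\to1$ almost surely. The
right side of \eqref{gaplow} is at most $\theta^{-1}e^{-a}$, and it vanishes
unless $a\leq\theta^{-1/2}\ln\nu$. Hence \eqref{gaplow} follows for large
$\nu$ from \eqref{K1} with $n=m$. The right side of \eqref{gapup} equals
$\theta e^{-a/\theta}$. Put $n=m+1$. By \eqref{K2} we may assume
$a\leq\beta\ln n$, and then \eqref{K1} gives, for large $\nu$,
\begin{equation*}
K_n(a)\leq K_n(a/\beta^2)\leq\beta ne^{-a/\beta^2}\leq\theta\nu e^{-a/\theta}.
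\qedhere
\end{equation*}
\end{proof}

From now on $\theta=e^\eps$ with $\eps\in\{1,\frac12,\frac13,\dots\}$. We fix
an $\omega$ for which the conclusion of the lemma holds for all these
$\theta$. This excludes a null set that does not depend on the parameters.

\subsubsection{Upper Bound}

We first bound $\mu_0$ crudely. By \eqref{gaplow} there is a $c>0$ such that,
for large $\nu$, at least $c\nu$ of the gaps $t_1,\dots,t_m$ exceed $2\pi$.
If $\mu_0\geq1$, then \eqref{psimple}, \eqref{bracket} and \eqref{strong}
give $c\mu_0^2\leq P_\omega(\mu_0)\leq\kappa\mu_0$. In any case, therefore,
$\mu_0\leq1+\kappa/c$.

Now use \eqref{bracket} and \eqref{gaplow} with $q=p_{\mu_0}$. Since
$p_{\mu_0}(t)\leq\mu_0^2t/2$, extending the integral to infinity costs at
most $\tau\mu_0^2$, where $\tau=(1+R)e^{-R}$. By \eqref{scaling} we obtain
\begin{equation*}
P_\omega(\mu_0)\geq\theta^2P(\mu_0/\theta^2)-\tau\mu_0^2 .
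\end{equation*}
Together with \eqref{strong} and \eqref{E}, this yields
\begin{equation*}
E_\omega\leq\theta^2E(\kappa)+\frac{\tau\mu_0^2}\kappa
\leq\theta^2E(\kappa)+2\tau\left(\frac1\kappa+\frac1c\right)E_\omega .
\end{equation*}
Here $\tau=\nu^{-\sqrt\theta+o(1)}$, while $1/\kappa\leq\nu^{1+o(1)}$ by the
first condition in \eqref{hyp}. The coefficient of $E_\omega$ on the right
thus tends to zero, and
\begin{equation}\label{upper}
\limsup E_\omega/E(\kappa)\leq\theta^2 .
\end{equation}

\subsubsection{Lower Bound}

Let $\mu\leq160M$. The definition of $M$ gives
$\ln(1+1/\kappa)\leq M^{-1/2}\leq13\mu^{-1/2}$. By the second condition in
\eqref{hyp} we therefore have, eventually and for all such $\mu$,
\begin{equation*}
4/s\leq\eps\left(1+\mu^{-1/2}\right).
\end{equation*}
It follows that
\begin{equation}\label{stretch}
p_\mu(t+4/s)\leq p_\mu\big(\theta(t+\eps)\big)\qquad\text{for all }t\geq0 .
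\end{equation}
Indeed, if $t+\eps\geq\mu^{-1/2}$ then $t+4/s\leq(1+\eps)(t+\eps)$. Otherwise
$t+4/s\leq2\mu^{-1/2}$, and the left side vanishes by \eqref{psimple}.

We combine \eqref{bracket}, \eqref{stretch} and \eqref{gapup}, shift the
variable of integration by $\eps$, and apply \eqref{scaling}:
\begin{align*}
P_\omega(\mu)&\leq\theta\int_0^\infty p_\mu\big(\theta^2(t+\eps)\big)e^{-t}dt\\
&\leq\theta^2\int_0^\infty p_\mu(\theta^2t)\,e^{-t}dt=\theta^{-4}P(\theta^4\mu).
\end{align*}
By \eqref{weak}, $\theta^4E_\omega\geq\theta^4\mu-P(\theta^4\mu)/\kappa$.
According to Lemma~\ref{lem:size}, the supremum of the right side over
$\mu\leq160M$ is $E(\kappa)$. Hence
\begin{equation}\label{lower}
\liminf E_\omega/E(\kappa)\geq\theta^{-4}.
\end{equation}
Letting $\theta\to1$ in \eqref{upper} and \eqref{lower} proves the theorem.
\qed

\subsection{Remark}

The condition $\gamma\gg\nu/(\ln\nu)^2$ is described as optimal in
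\cite{SYZ}, because for smaller $\gamma$ only a few intervals are occupied.
For the leading order of the energy it is the exponent in \eqref{hyp} that
matters, and this exponent cannot be lowered.

To see this, suppose that $\ln\gamma/\ln\nu\to a\in[0,1)$ and that the
condition on $\sigma$ holds. Then $4/s=o(\ln\nu)$, and \eqref{K2} shows that
eventually $t_j+4/s\leq\theta\ln\nu$ for all $j\leq m+1$. By \eqref{psimple},
\eqref{bracket} and \eqref{weak}, $E_\omega\geq\pi^2/(\theta\ln\nu)^2$. On
the other hand, \eqref{pbounds} gives
$P(\mu)\geq c_\theta\mu^2e^{-\theta\pi/\sqrt\mu}$ with $c_\theta>0$. For
small $\kappa$ this exceeds $\kappa\mu$ whenever
$\mu\geq\theta^4\pi^2/(\ln\kappa)^2$, so
$E(\kappa)\leq\theta^4\pi^2/(\ln\kappa)^2$. Letting $\theta\to1$ we find that,
almost surely, $\liminf E_\omega/E(\kappa)\geq(2-a)^2>1$.

\section{Conclusions}

\noindent 1. In one dimension, the mean-field lower bound on a contact
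interaction follows from the ordering of the particles and a bound on the
kinetic energy. It gives BEC with an error of order $N^{-1/2}$ for every
nonnegative external potential.

\smallskip
\noindent 2. At fixed chemical potential, the finite strength of the
scatterers and the fluctuations of their positions can both be absorbed in a
dilation by a factor close to one. This gives the almost sure asymptotics of
the GP energy without any analysis of the shape of the minimizer.

\smallskip
\noindent 3. The two conditions in \eqref{hyp} have separate roles. The one
on $\gamma$ is used only in the upper bound, where it ensures that gaps too
long to occur in the sample do not matter. The one on $\sigma$ is used only
in the lower bound, where it makes the added length $4/s$ negligible.

\end{document}
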